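# Functional central limit theorems for non-Markovian particle systems on sparse random graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study interacting particle systems on random graphs with given degrees. Each vertex consults the past of its neighbours at the points of a random clock, and evolves on its own in between. We assume neither the Markov property, nor monotonicity, nor weak interaction. The law of large numbers for such systems is given by the same dynamics on a Galton–Watson tree. We establish the corresponding functional central limit theorem (FCLT) for the configuration model, the uniform simple graph and the sparse Erdős–Rényi graph. The only condition on the degrees is that their distribution converges together with its second moment, and we show that this condition is necessary. The limit is the sum of two independent continuous Gaussian processes, one due to the graph and one to the dynamics, with covariances expressed on the tree. The results cover the contact process, Glauber dynamics at every temperature, and SEIRS epidemics with general periods and varying infectivity. We also treat interacting diffusions.

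## 1. Introduction

Particle systems on random graphs are used to model epidemics, opinions and spin systems in populations where each individual has a few lasting contacts. When the mean degree stays bounded, neighbours remain dependent in the large population limit, and the mean-field equations do not apply. The empirical measure converges instead to the law of the path of the root in the same system on a Galton–Watson tree. This was proved for diffusions in [14, 13] and for non-Markovian jump processes in [7]; see [18] for a survey.

In this paper, we determine the fluctuations around that limit. The known FCLTs on these graphs concern particular epidemics: the Markovian SI model in [12], and a Markovian SIR model with bounded degrees in [2]. In those models an edge transmits at most once. The graph can then be constructed along with the epidemic, which reduces the problem to a Markov process of counts. This reduction is lost as soon as reinfection is allowed. To our knowledge, no FCLT was available on these graphs for the contact process, for Glauber dynamics, or for the SIR epidemic with a general infectious period.

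We prove the FCLT for a class containing all of these models (Theorem 3.2), assuming only that the degree distribution converges together with its second moment. Theorem 3.3 shows that the conclusion fails without that assumption. The main step is a CLT for sums of statistics computed by exploring a random neighbourhood of each vertex (Theorem 3.1). It requires only uniform integrability of the size of that neighbourhood.

There are two difficulties. First, a change in one edge at a vertex of degree $k$ may affect all its $k$ neighbours, so that variance bounds by squared influences involve the third moment of the degrees. We bound covariances instead by the probability that two independent explorations meet (Lemma 4.2). Second, general sojourn times leave no convenient martingale, and our assumptions give no control of fourth moments. For each short time interval, we compare the increment at a vertex with the one it would have if no other vertex could jump in that interval. The comparison sum has conditionally independent terms, and the variance of the remainder is quadratic in the length of the interval (Lemma 5.3).

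Let us discuss the closest work. Barbour and Röllin [3] proved a normal approximation for statistics of the configuration model which depend on neighbourhoods of bounded size, with an error involving the maximal degree. Lemmas 4.1 and 4.3 are a variant of their Stein coupling. CLTs for component counts and for final sizes of epidemics are given in [11] and [1]. On lattices and other transitive graphs, FCLTs for particle systems were obtained in [17, 5]. Backward chains of clock rings are a classical tool, used for instance in [17, 7]. For homogeneously mixing and multi-patch epidemics with general periods, FCLTs are proved in [15, 16]. As in those papers, we attach the periods to the points of a Poisson random measure (PRM), and we prove tightness by comparison with a process whose input is frozen.

### 1.1. Notation

The time horizon $T<\infty$ is fixed. We write $D=D([0,T],\mathbb R)$ for the Skorohod space and $\Rightarrow$ for convergence in distribution. The constant $C$ may change from line to line and does not depend on $N$, which is always taken large enough. The letter $o$ denotes a uniformly chosen vertex of a finite graph, or the root of a tree.

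## 2. Model description

### 2.1. The random graph

The vertices $v=1,\dots,N$ have degrees $d_v\ge0$, which depend on $N$ and have an even sum $L$. Let $p^N$ be their empirical distribution, and put
$$w_v=1+d_v,\qquad \Delta_N=\max_v w_v .$$
Vertex $v$ carries $d_v$ numbered half-edges. The *configuration model* is the multigraph given by a uniform perfect matching $\pi$ of the half-edges. Conditioned on being simple, it is the uniform simple graph with these degrees.

**Assumption 2.1.** There is a probability distribution $p$, with mean $\bar d>0$, such that $p_k^N\to p_k$ for every $k$ and
$$\sum_k k^2p_k^N\to\sum_k k^2p_k<\infty .$$

It follows that $L/N\to\bar d$, that $w_o^2$ is uniformly integrable, and that $\Delta_N=o(\sqrt N)$. Moreover, the probability that the graph is simple is bounded away from zero [10].

Each vertex has a *mark* $\omega_v$ in a Polish space, which contains all its private randomness. The marks are independent of each other and of $\pi$, and the law of $\omega_v$ depends only on $d_v$.

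Let $q_k=kp_k/\bar d$. The tree $\mathcal T_p$ has a root whose degree has law $p$. Recursively, every unpaired half-edge is paired with a uniform half-edge of a new vertex, whose degree has law $q$. The part of the tree attached to one half-edge in this way is called a *branch*. The vertices are marked as above, and $\mathbf E_p$ denotes expectation for this marked tree.

### 2.2. The dynamics

Vertex $v$ has a finite set $\mathcal R_v\subset(0,T]$ of *reading times*, which is a measurable function of $(d_v,\omega_v)$. At a reading time $s$, it observes the paths on $[0,s)$ of its neighbours $u_1,\dots,u_{d_v}$, listed in the order of its half-edges. Its state, in a Polish space $\mathcal S$, is
$$X_v(t)=\Phi\Big(t,d_v,\omega_v,\big(X_{u_i}|_{[0,s)}:\ i\le d_v,\ s\in\mathcal R_v\cap(0,t]\big)\Big).\tag{2.1}$$
Here $\Phi$ is any measurable rule which produces càdlàg paths and does not depend on $N$. On a finite graph, (2.1) is solved by induction over the reading times.

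**Assumption 2.2.** For each value of $d_v$, we have $\mathbb E|\mathcal R_v|<\infty$.

The next assumption is used only for tightness.

**Assumption 2.3.** There is a finite set $\mathcal J_v\subset(0,T]$, a measurable function of $(d_v,\omega_v)$, such that $X_v$ is piecewise constant and can jump only on $\mathcal J_v$, whatever it reads. For some continuous nondecreasing function $H$,
$$\mathbb P\big(\mathcal J_v\cap(s,t]\neq\emptyset\big)\le w_v\,\big(H(t)-H(s)\big),\qquad s<t .$$

Examples are given in Section 3.3.

### 2.3. Representing the dynamics by explorations

An *exploration* starts at a vertex $v$ and sees its degree and mark. At each step, it selects a half-edge of a discovered vertex whose partner is still unknown, and reveals that partner. If the partner belongs to a new vertex, this vertex is discovered, together with its degree and mark. The selections and the decision to stop are measurable functions of the record so far. The record does not contain the labels of the vertices.

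Let $\mathcal V_v$ be the set of discovered vertices, and call
$$W_v=\sum_{u\in\mathcal V_v}w_u$$
the *weight* of the exploration. The number of steps is at most $W_v$. A *statistic* $F$ is a measurable function of the final record. We write $F_v$ for its value from $v$, and $S_F=\sum_vF_v$. Finitely many explorations can be run in succession, and the resulting weight is at most the sum of their weights.

One example is the exploration of the ball of radius $r$, which pairs all half-edges of the vertices at distance less than $r$ from $v$.

For the dynamics, call $u$ *active* if $u=v$, or if there is a path $v=v_0,v_1,\dots,v_k=u$ and times $t_1>\dots>t_k$ with $t_i\in\mathcal R_{v_i}$. The *cluster exploration* pairs the half-edges of the vertices known to be active, in order of discovery, until none is left. Iterating (2.1) shows that the whole path $X_v$ is a function of its record.

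If $p$ has a finite second moment, the cluster exploration on $\mathcal T_p$ stops almost surely (Lemma 5.1). It thus defines the path $X_o$, whose law we denote by $\mu_p$.

## 3. Functional limit theorems

### 3.1. CLT for statistics of explorations

We first define the covariance. For a statistic $F$, let $F^{[r]}=F\,\mathbf 1_{W\le r}$. It is computed by stopping the exploration as soon as the weight exceeds $r$. We call such a statistic *truncated*.

Let $F,G$ be bounded truncated statistics of the same exploration. Run it from the root of $\mathcal T_p$, and let $\mathcal F_j$ be generated by the record after $j\ge0$ steps. Let $\mathcal T'$ be an independent tree, formed by two independent branches joined by an edge $\{x',y'\}$. We define modifications of the forest $\mathcal T_p\cup\mathcal T'$.

* Modification $0$ resamples the mark of the root.
* If step $j\ge1$ takes place and reveals the partner $y$ of a half-edge $x$, then modification $j$ replaces $\{x,y\},\{x',y'\}$ by $\{x,y'\},\{x',y\}$ and resamples the mark of the vertex of $y$. Otherwise it does nothing.

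Let $\nabla_jG$ be the sum, over all vertices $z$ of the forest, of $G_z$ before modification $j$ minus $G_z$ after it. By (4.5) below, this sum has a bounded number of nonzero terms. Set
$$\Gamma(F,G)=\sum_{j\ge0}\mathbf E_p\big[F_o\,\mathbf E_p(\nabla_jG\mid\mathcal F_j)\big],\tag{3.1}$$
$$\Gamma^{\rm dyn}(F,G)=\mathbf E_p\sum_{z\in\mathcal T_p}\operatorname{Cov}\big(F_o,G_z\mid\text{the unmarked tree}\big).\tag{3.2}$$
For bounded statistics which are not truncated, define $\Gamma(F,G)=\lim_{r\to\infty}\Gamma(F^{[r]},G^{[r]})$, and similarly $\Gamma^{\rm dyn}(F,G)$.

**Theorem 3.1.** *Under Assumption 2.1, consider an exploration whose weight $W_o$ is uniformly integrable as $N$ varies. For bounded statistics $F^1,\dots,F^m$, the above limits exist, and*
$$N^{-1/2}\big(S_{F^i}-\mathbb ES_{F^i}\big)_{i\le m}\Rightarrow\mathcal N\big(0,(\Gamma(F^i,F^j))_{i,j\le m}\big),$$
*with convergence of the covariances. The convergence in distribution also holds, with the same centering, conditionally on the graph being simple.*

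By Lemma 5.1, this applies in particular to every bounded function of a ball of fixed radius.

### 3.2. FCLT

Define the fluctuation field
$$\hat\mu^N=\sqrt N\Big(\frac1N\sum_{v=1}^N\delta_{X_v}-\mu_{p^N}\Big).$$
For a function $f$ on $\mathcal S$, let $\hat\mu_t^N(f)$ be its value on the functional $x\mapsto f(x(t))$.

**Theorem 3.2.** *Under Assumptions 2.1 and 2.2, the following hold both in the configuration model and in the uniform simple graph.*

*(i) For bounded measurable functions $\phi_1,\dots,\phi_m$ on path space, $(\hat\mu^N(\phi_i))_{i\le m}$ converges in distribution to a centered Gaussian vector with covariances $\Gamma(\phi_i(X),\phi_j(X))$.*

*(ii) If Assumption 2.3 also holds and $f_1,\dots,f_m$ are bounded and measurable, then*
$$\big(\hat\mu^N_\cdot(f_i)\big)_{i\le m}\Rightarrow\big(\hat\mu_\cdot(f_i)\big)_{i\le m}\quad\text{in}\quad D^m .$$
*The limit is a centered Gaussian process with continuous paths, and*
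$$\operatorname{Cov}\big(\hat\mu_s(f),\hat\mu_t(g)\big)=\Gamma\big(f(X(s)),g(X(t))\big).$$

*(iii) In the setting of (ii), let $Y^N(t)=\mathbb E[\hat\mu_t^N(f)\mid\pi]$ and $U^N=\hat\mu^N_\cdot(f)-Y^N$. Then $(Y^N,U^N)\Rightarrow(Y,U)$ in $D^2$, where $Y$ and $U$ are independent continuous centered Gaussian processes, with covariances given by $\Gamma-\Gamma^{\rm dyn}$ and $\Gamma^{\rm dyn}$. The conditional law of $U^N$ given $\pi$ converges in probability to the law of $U$.*

The condition on the degrees cannot be weakened.

**Theorem 3.3.** *Assume only that $p^N$ converges to a distribution $p$, together with its mean $\bar d\in(0,\infty)$. There is a finite-state dynamics satisfying Assumptions 2.2 and 2.3, and a function $f$, with the following properties in the configuration model. If $\hat\mu_T^N(f)$ is tight, then $\sum_kk^2p_k^N$ is bounded. If moreover $\hat\mu_T^N(f)$ converges to the Gaussian law which Theorem 3.2 associates with $p$, then Assumption 2.1 holds.*

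### 3.3. On some special models

#### 3.3.1. Systems given by jump rates

Let $\mathcal S$ be finite. Suppose that the jump rates of a vertex of degree $k$ are measurable functions of the time, its own strict past and that of its neighbours, with sum at most $\lambda_k$. Its mark consists of its initial state and a standard PRM on $(0,T]\times[0,\lambda_k]$. Thinning this PRM gives (2.1), where $\mathcal R_v=\mathcal J_v$ is a Poisson process of rate $\lambda_{d_v}$.

Thus Theorem 3.2(i) holds for arbitrary finite $\lambda_k$, and the whole theorem holds if $\lambda_k\le\lambda(1+k)$. This includes the contact process at every infection rate, the voter model, and heat-bath dynamics for the Ising and Potts models at every temperature.

#### 3.3.2. Epidemics with general periods

Give each half-edge a Poisson process of rate $\lambda$. Attach to each point $\tau$, independently, a uniform variable and a vector $(\eta,\zeta,\chi,\beta)$. Its components are an exposed period, an infectious period, an immune period and a càdlàg infectivity profile bounded by $\lambda$. Their joint law is arbitrary, and the periods may be deterministic or infinite.

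At time $\tau$, a susceptible vertex becomes exposed with probability equal to the infectivity at $\tau-$ of the neighbour across that half-edge, divided by $\lambda$. It then follows the attached periods. Its state records its compartment, its last infection time and the attached vector.

The possible jump times are $\tau$, $\tau+\eta$, $\tau+\eta+\zeta$ and $\tau+\eta+\zeta+\chi$. Each of these four families has intensity at most $\lambda d_v$. A vertex which is not susceptible at time $0$ has at most three more transition times, and we suppose that these have continuous distributions which do not depend on the degree. Assumptions 2.2 and 2.3 then hold. This covers the SIR, SIS, SEIR and SEIRS models.

#### 3.3.3. Erdős–Rényi graphs

**Corollary 3.4.** *Consider the graph $G(N,c/N)$, with $c>0$ and half-edges numbered at random, and let $p$ be the Poisson law with mean $c$. Under Assumptions 2.2 and 2.3, for bounded measurable $f$, the process*
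$$\sqrt N\Big(\frac1N\sum_vf(X_v(t))-\mathbf E_pf(X_o(t))\Big),\qquad t\in[0,T],$$
*converges in $D$ to a continuous centered Gaussian process. The limit is the sum of $\hat\mu_\cdot(f)$ and the independent process (6.2).*

#### 3.3.4. Interacting diffusions

Let $\omega_v=(X_v(0),B_v)$, where $B_v$ is a Brownian motion in $\mathbb R^n$ independent of $X_v(0)$, and let
$$dX_v(t)=b_{d_v}\big(X_v(t),X_{u_1}(t),\dots,X_{u_{d_v}}(t)\big)\,dt+dB_v(t).$$
Assume that all the functions $b_k$ are bounded by a constant $\kappa$, and are $\kappa$-Lipschitz for the maximum of the norms of their arguments. Define $\mu_p$ and $\hat\mu^N$ as before.

**Theorem 3.5.** *Under Assumption 2.1, for $f_1,\dots,f_m\in C_b^3(\mathbb R^n)$, the process $(\hat\mu^N_\cdot(f_i))_{i\le m}$ converges in distribution to a continuous centered Gaussian process, both in the configuration model and in the uniform simple graph.*

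## 4. Proof of the CLT

In this section we prove Theorem 3.1. We first bound variances, then treat truncated statistics, and finally remove the truncation.

Write $\xi=(\pi,\omega)$. A *switching* which inserts the pair $\{x,y\}$ replaces $\{x,\pi x\},\{y,\pi y\}$ by $\{x,y\},\{\pi x,\pi y\}$, and does nothing if $\pi x=y$. Suppose that $\pi$ is uniform among the matchings containing some given pairs, disjoint from $\{x,y\}$. By symmetry in the remaining half-edges, the result is uniform among the matchings containing these pairs and $\{x,y\}$.

Let $\xi'$ be an independent copy of $\xi$, and use primes for quantities computed from it. For a vertex $u$, obtain $\xi^u$ from $\xi$ as follows. Insert successively the edges revealed by the exploration from $u$ in $\xi'$, and give the vertices of $\mathcal V'_u$ their marks from $\xi'$.

**Lemma 4.1.** *For a bounded statistic $F$ and a bounded measurable function $g$,*
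$$\operatorname{Cov}\big(F_u,g(\xi)\big)=\mathbb E\big[F_u'\,\big(g(\xi^u)-g(\xi)\big)\big].\tag{4.1}$$
*If $\mathcal V_v\cap\mathcal V'_u=\emptyset$, the explorations from $v$ in $\xi$ and in $\xi^u$ coincide.*

*Proof.* Condition on the labelled record of the exploration from $u$ in $\xi'$. In both $\xi'$ and $\xi^u$, the remaining half-edges are uniformly matched and the remaining marks are independent with their original laws. Hence $(F_u',\xi^u)$ has the law of $(F_u,\xi)$. Since $F_u'$ is independent of $\xi$, (4.1) follows. The construction of $\xi^u$ changes only marks in $\mathcal V_u'$, and removes from $\pi$ only edges with an endpoint in $\mathcal V_u'$. This gives the second claim. ∎

We shall also use the bound
$$\mathbb P(z\in\mathcal V_v\mid\omega_v)\le\frac{6d_z}{L}\,\mathbb E[W_v\mid\omega_v],\qquad z\ne v .\tag{4.2}$$
It is trivial if $d_z=0$. Otherwise, step $j\le L/4$ chooses among $L-2j+1>L/2$ half-edges, so it discovers $z$ with conditional probability at most $2d_z/L$. Summing over $j$, and bounding the probability of more than $L/4$ steps by Markov's inequality, gives (4.2). Note also that the event $\{z\in\mathcal V_v\}$ does not depend on $\omega_z$, since this mark is read only after $z$ is discovered.

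**Lemma 4.2.** *(a) If $|F|\le1$, then*
$$\operatorname{Var}(S_F)\le CN\,\mathbb E[W_o]\,\mathbb E\big[|F_o|W_o\big].\tag{4.3}$$

*(b) Suppose that $|F_v|\le a_v$, where $a_v$ is a bounded function of $(d_v,\omega_v)$ with $\mathbb Ea_v\le\delta w_v$. Suppose also that $\mathbb E[W_v\mid\omega_v]\le Bw_v$ for all $v$. Then*
$$\operatorname{Var}(S_F)\le\sum_v\mathbb EF_v^2+CB^2\delta^2N .\tag{4.4}$$

*Proof.* (a) By Lemma 4.1 and the independence of $\xi$ and $\xi'$,
$$|\operatorname{Cov}(F_u,F_v)|\le2\sum_z\mathbb E\big[|F_u|\mathbf 1_{z\in\mathcal V_u}\big]\,\mathbb P(z\in\mathcal V_v).$$
By (4.2), $\sum_v\mathbb P(z\in\mathcal V_v)\le Cw_z\mathbb E[W_o]$. Summing over $v$, $z$ and $u$ gives (4.3).

(b) Put $m_u(z)=\mathbb E[a_u\mathbf 1_{z\in\mathcal V_u}]$, and let $u\ne v$. In $\xi^u$, the mark of $v$ is $\omega'_v$ if $v\in\mathcal V'_u$, and $\omega_v$ otherwise. Therefore
$$|\operatorname{Cov}(F_u,F_v)|\le2\,\mathbb E\big[a_u'a_v\mathbf 1_{\mathcal V_u'\cap\mathcal V_v\ne\emptyset}\big]+\mathbb E\big[a_ua_v\mathbf 1_{v\in\mathcal V_u}\big]\le3\sum_zm_u(z)m_v(z),$$
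because the second expectation equals $m_u(v)m_v(v)$. By (4.2), and since $B\ge1$,
$$\sum_um_u(z)\le\delta w_z+\frac{6d_z}{L}B\delta\sum_uw_u^2\le CB\delta w_z .$$
The off-diagonal covariances thus contribute at most $CB^2\delta^2\sum_zw_z^2\le CB^2\delta^2N$. ∎

We now fix $r$ and consider statistics truncated at $r$ and bounded by $1$. Until the end of Lemma 4.4, constants may depend on $r$.

For a set $U$ of vertices, let $\mathcal N_j(U)$ be the set of vertices joined to $U$ by a path of length at most $j$, possibly zero, all of whose vertices have degree at most $r$. Then $|\mathcal N_j(U)|\le(r+1)^j|U|$.

Say that two configurations *differ within $U$* if they differ only in marks of $U$ and in edges with both ends in $U$. Stopping paths at their first visit to $U$ shows that $\mathcal N_j(U)$ is then the same for both. Moreover,
$$F_v\ \text{takes the same value in both configurations, unless}\ v\in\mathcal N_r(U).\tag{4.5}$$
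Indeed, if the values differ, one of them is nonzero. The corresponding exploration has weight at most $r$, and it must discover a vertex of $U$.

In particular, $S_F$ has *bounded differences*: one switching, or the change of one mark, alters it by at most $C$. Any function of $\xi$ with bounded differences has variance $O(N)$. To see this, reveal the marks and then the $L/2$ pairs one at a time. The increments of the resulting Doob martingale are bounded, as in [19, Theorem 2.19].

**Lemma 4.3.** *For truncated $F$, let $Z=N^{-1/2}(S_F-\mathbb ES_F)$ and $\sigma_N^2=\operatorname{Var}(Z)$. Then $\mathbb Ee^{i\theta Z}-e^{-\theta^2\sigma_N^2/2}\to0$ for every $\theta\in\mathbb R$.*

*Proof.* Let $D_v=S_F(\xi^v)-S_F(\xi)$ and $\Psi=\sum_vF_v'D_v$. By (4.1), $\mathbb E\Psi=N\sigma_N^2$.

Fix $\xi'$, and consider $v$ with $F'_v\ne0$. Let $U_v$ consist of $\mathcal V_v'$ and its neighbours in $\xi$. Then $|U_v|\le W_v'\le r$, and $\xi$ and $\xi^v$ differ within $U_v$. By (4.5), $|D_v|\le C$, and only vertices of $\mathcal N_r(U_v)$ contribute to $D_v$.

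In either configuration, an exploration from such a vertex stays in $\mathcal N_{2r}(U_v)$ as long as its weight is at most $r$. This set is contained in $\mathcal N_{2r+1}(\mathcal V_v')$, computed in $\xi$. Hence $D_v$ depends on $\xi$ only through the marks of the latter set and the edges incident to it.

Now modify $\xi$ by one switching or one change of mark, within a set $U$ of at most four vertices. The term $F_v'D_v$ can change only if $\mathcal V_v'$ meets $\mathcal N_{2r+1}(U)$. This set has bounded size, and a given vertex lies in at most $(r+1)^r$ of the sets $\mathcal V_v'$ with $F'_v\ne0$. So $\Psi$ has bounded differences in $\xi$, uniformly in $\xi'$. It follows that $\operatorname{Var}(\mathbb E[\Psi\mid\xi])=O(N)$.

Let $\varphi(\theta)=\mathbb Ee^{i\theta Z}$. By (4.1), locally uniformly in $\theta$,
$$\begin{aligned}
\varphi'(\theta)&=\frac{i}{\sqrt N}\sum_v\mathbb E\Big[F_v'e^{i\theta Z}\big(e^{i\theta D_v/\sqrt N}-1\big)\Big]\\
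&=-\frac\theta N\,\mathbb E\big[\Psi e^{i\theta Z}\big]+O(N^{-1/2})=-\theta\sigma_N^2\varphi(\theta)+O(N^{-1/2}).
\end{aligned}$$
Integrating this equation, with $\varphi(0)=1$, proves the lemma. ∎

**Lemma 4.4.** *For truncated $F$ and $G$,*
$$N^{-1}\operatorname{Cov}(S_F,S_G)\to\Gamma(F,G),\qquad N^{-1}\mathbb E\operatorname{Cov}(S_F,S_G\mid\pi)\to\Gamma^{\rm dyn}(F,G).$$

*Proof.* Let $\mathcal G_{-1}=\sigma(o)$, and let $\mathcal G_j$ be generated by the labelled record from $o$ after $j$ steps. Since $F_o$ is $\mathcal G_r$-measurable,
$$\frac1N\operatorname{Cov}(S_F,S_G)=\sum_{j=0}^r\mathbb E\Big[F_o\big(\mathbb E[S_G\mid\mathcal G_j]-\mathbb E[S_G\mid\mathcal G_{j-1}]\big)\Big].$$

Define $\xi^{(0)}$ by resampling $\omega_o$. If step $j$ takes place and selects $x$, choose $y'$ uniformly among the half-edges other than $x$ which were unpaired before that step. Define $\xi^{(j)}$ by inserting $\{x,y'\}$ and resampling the mark discovered at step $j$, if there is one. If step $j$ does not take place, put $\xi^{(j)}=\xi$.

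The law of $\xi^{(j)}$ given $\mathcal G_j$ is the law of $\xi$ given $\mathcal G_{j-1}$. The $j$-th term above is therefore
$$\mathbb E\Big[F_o\,\mathbb E\big[S_G(\xi)-S_G(\xi^{(j)})\mid\mathcal G_j\big]\Big].$$
Vertices of equal degree are exchangeable, so the inner expectation depends only on the unlabelled record.

By (4.5), the difference $S_G(\xi)-S_G(\xi^{(j)})$ is bounded. It is a function of the resampled mark and of the neighbourhoods of fixed radius of $o$ and of the edge containing $y'$. By the usual branching process coupling (see [8, Chapter 4], or the proof of Lemma 5.2), these marked neighbourhoods converge jointly in total variation to those of $\mathcal T_p$ and $\mathcal T'$. Under convergence in total variation, conditional expectations of a bounded variable converge in $L^1$. This gives (3.1).

For the second claim, the left side equals $\mathbb E\sum_z\operatorname{Cov}(F_o,G_z\mid\pi)$. Only $z\in\mathcal N_{2r}(\{o\})$ contribute. The sum is thus a bounded function of a ball of fixed radius, and its mean converges to (3.2). ∎

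**Completing the proof of Theorem 3.1.** Let $|F|\le1$. By (4.3) and uniform integrability,
$$\sup_N\frac1N\operatorname{Var}\big(S_F-S_{F^{[r]}}\big)\le C\sup_N\mathbb E\big[W_o\mathbf 1_{W_o>r}\big]\longrightarrow0\quad\text{as }r\to\infty .\tag{4.6}$$
With the Cauchy–Schwarz inequality, this shows that the limits defining $\Gamma$ and $\Gamma^{\rm dyn}$ exist, and that Lemma 4.4 extends to all bounded statistics.

Lemma 4.3, the bound (4.6) and [4, Theorem 3.2] give the CLT for one statistic. The Cramér–Wold device gives joint convergence.

Conditionally on simplicity, the CLT for truncated statistics is unchanged, by Lemma A.1. The mean square of the error in (4.6) is multiplied by at most $1/\mathbb P(\text{simple})\le C$. So the same argument applies. ∎

## 5. Proof of the FCLT

We first estimate the weight of the cluster exploration, then identify the centering, and finally prove tightness. Fix $a<\infty$ and an integer $K$ such that, for all large $N$,
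$$\frac{2e}L\sum_vd_vw_v\le a,\qquad\frac{2e}L\sum_{v:\,d_v>K}d_v^2\le\frac14 .$$
Let $c_K$ be the sum over $k\le K$ of the mean number of reading times of a vertex of degree $k$.

**Lemma 5.1.** *For the cluster exploration, $W_o$ is uniformly integrable, and*
$$\mathbb E[W_v\mid\omega_v]\le Cw_v,\qquad\mathbf E_pW_o<\infty,\qquad\mathbf E_{p^N}W_o^2\le C\Delta_N .$$
*The constants depend on the laws of the marks only through an upper bound on $c_K$. The same statements hold for the ball of radius $r\ge1$, with $C^r$ in place of $C$.*

*Proof.* Call a self-avoiding path $v=v_0,\dots,v_k$ *open* if there are times $t_1>\dots>t_{k-1}$ with $t_i\in\mathcal R_{v_i}$. Erasing loops shows that every discovered vertex is the end of an open path. Hence $W_v\le\sum_{k\ge0}Y_k$, where $Y_k$ is the sum of $w_{v_k}$ over the open paths of length $k$. The variables $Y_k$ do not involve $\omega_v$.

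The geometric mean of $1,3,\dots,L-1$ is at least $((L/2)!)^{2/L}\ge L/(2e)$. So $k$ given disjoint pairs belong to $\pi$ with probability
$$\prod_{j=1}^k(L-2j+1)^{-1}\le(2e/L)^k .\tag{5.1}$$

If $j$ interior vertices of a path have degree at most $K$, the path is open with probability at most $c_K^j/j!$. Indeed, this bounds the expected number of decreasing sequences of reading times at those vertices. Counting the choices of half-edges, and using $x^j/j!\le e^{4x}4^{-j}$, we obtain for $k\ge1$
$$\mathbb EY_k\le a\,d_v\sum_{j=0}^{k-1}\binom{k-1}j\frac{(ac_K)^j}{j!}\,4^{-(k-1-j)}\le a\,e^{4ac_K}\,2^{-(k-1)}d_v .\tag{5.2}$$
This proves the first bound. The same count applies to the trees, and gives the second.

For uniform integrability, (5.2) reduces the claim to each fixed $Y_k$. The paths with all degrees at most $M$ contribute at most $(M+1)^{k+1}$. The mean contribution of the others, averaged over $v$, is at most $C_kN^{-1}\sum_{d_u>M}w_u^2$. This tends to zero as $M\to\infty$, uniformly in $N$.

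For the last bound, work on $\mathcal T_{p^N}$ and condition on the degrees and marks along a path of length $k$ from the root. At most $(k+1)\Delta_N$ independent branches are attached to it. A final segment of an open path is open. So the contribution of a branch to $W_o$ is at most the weight of the cluster of its first vertex within that branch, whose mean is bounded by (5.2). The conditional mean of $W_o$ is therefore at most $C(k+1)\Delta_N$, and
$$\mathbf E_{p^N}W_o^2\le\sum_k\mathbf E_{p^N}[Y_kW_o]\le C\Delta_N\sum_k(k+1)\mathbf E_{p^N}Y_k\le C\Delta_N .$$

For a ball, use all self-avoiding paths of length $k\le r$, with $a^kd_v$ in place of (5.2). ∎

**Lemma 5.2.** *For every statistic $F$ of the cluster exploration with $|F|\le1$,*
$$\big|\mathbb ES_F-N\,\mathbf E_{p^N}F_o\big|\le C\Delta_N=o(\sqrt N).$$
*For the ball of radius $r\ge1$, the bound is $C^r\Delta_N$.*

*Proof.* Generate the exploration of $\mathcal T_{p^N}$ by drawing, at each step, a uniform half-edge among all $L$, and creating a fresh copy of its vertex. The exploration of the graph can use the same draws and marks until a draw belongs to a vertex already discovered. At each step this has probability at most the current weight divided by $L$. The two records thus differ with probability at most $\mathbf E_{p^N}W_o^2/L$, and Lemma 5.1 applies. ∎

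From now on Assumption 2.3 is in force. Let $0\le f\le1$, and put
$$Z(t)=N^{-1/2}\sum_v\big(f(X_v(t))-\mathbb Ef(X_v(t))\big).$$

**Lemma 5.3.** *Let $s<t$ and $\delta=H(t)-H(s)\le1/(2K+2)$. On an enlarged probability space, $Z(t)-Z(s)=M+R$, where*
$$\mathbb E[M\mid\pi]=0,\qquad\mathbb EM^4\le C\big(\delta^2+\delta/N\big),\qquad\mathbb ER^2\le C\delta^2 .$$

*Proof.* Let $a_v$ be the indicator that $\mathcal J_v$ meets $(s,t]$, and let $\rho_v=\mathbb Ea_v\le\delta w_v$. The increment $F_v=f(X_v(t))-f(X_v(s))$ satisfies $|F_v|\le a_v$.

Generate the mark of $v$ from three independent variables $(a_v,\omega_v^0,\omega_v^1)$, by setting $\omega_v=\omega_v^{a_v}$. Here $\omega_v^i$ has the law of $\omega_v$ given $a_v=i$, or the law of $\omega_v$ if that event is null. We regard these triples as the new marks.

Let $F_v^*$ be the increment of $f(X_v)$ on $(s,t]$ in the system where $v$ has the mark $\omega_v^1$ and every other vertex $u$ has the mark $\omega_u^0$. If $d_u\le K$, then $\rho_u\le1/2$, so the mean number of reading times for $\omega_u^0$ is at most twice the original one. By Lemma 5.1, the exploration which computes first $F_v$ and then $F_v^*$ has conditional mean weight at most $Cw_v$, given the triple at $v$. Thus Lemma 4.2(b) applies to it.

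We decompose
$$F_v=(a_v-\rho_v)F_v^*+\rho_vF_v^*+(F_v-a_vF_v^*).$$
Let $M=N^{-1/2}\sum_v(a_v-\rho_v)F_v^*$. Given $(\pi,\omega^0,\omega^1)$, its terms are independent and centered, and $|F_v^*|\le1$. Hence
$$\mathbb EM^4\le N^{-2}\Big(\sum_v\rho_v+3\Big(\sum_v\rho_v\Big)^2\Big)\le C(\delta/N+\delta^2).$$

The second term is bounded by $\rho_v$. By (4.4),
$$\operatorname{Var}\Big(\sum_v\rho_vF_v^*\Big)\le\sum_v\rho_v^2+C\delta^2N\le C\delta^2N .$$

The third term is bounded by $2a_v$. It vanishes unless $a_v=1$ and the original cluster exploration from $v$ discovers some $z\ne v$ with $a_z=1$. By (4.2) and the remark following it, this has probability at most
$$\sum_{z\ne v}\rho_z\,\mathbb E\big[a_v\mathbf 1_{z\in\mathcal V_v}\big]\le C\rho_vw_v\sum_z\frac{\rho_zd_z}{L}\le C\delta^2w_v^2 .$$
By (4.4) again, the sum of the third terms has variance at most $C\delta^2N$. We take for $R$ the centered sum of the second and third terms, divided by $\sqrt N$. ∎

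**Completing the proof of Theorem 3.2.** Part (i) follows from Theorem 3.1 and Lemmas 5.1 and 5.2.

For (ii), part (i) gives convergence of the finite-dimensional distributions. By Lemma 5.2, $\sup_t|\hat\mu_t^N(f)-Z(t)|\to0$. It remains to control the modulus of continuity of $Z$. It is enough to do so in the configuration model, since $\mathbb P(\text{simple})$ is bounded below.

After adding $t$ to $H(t)$ and changing time, we may assume that $T=1$ and that $H$ is linear. Choose $n$ with $N\le2^n<2N$. Let $j_0$ be large, and let $(s,t]$ be a dyadic interval of length $2^{-j}$, with $j_0\le j\le n$. Lemma 5.3 gives
$$\mathbb P\big(|Z(t)-Z(s)|>2^{-j/8}\big)\le C2^{-3j/2}.\tag{5.3}$$
Take a union bound over all these intervals. Outside an event of probability $C2^{-j_0/2}$, we then have
$$|Z(t)-Z(s)|\le2\sum_{j\ge j_0}2^{-j/8}$$
for all multiples $s,t$ of $2^{-n}$ with $|t-s|\le2^{-j_0}$.

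On one interval of length $2^{-n}$, the oscillation of $Z$ is at most $N^{-1/2}\sum_v(a_v+\rho_v)$, in the notation of Lemma 5.3. Here $\sum_v\rho_v\le C$ and the $a_v$ are independent, so this bound has fourth moment at most $CN^{-2}$. There are fewer than $2N$ such intervals, so the largest oscillation tends to zero in probability. Consequently, for every $\epsilon>0$,
$$\lim_{h\to0}\limsup_{N\to\infty}\mathbb P\Big(\sup_{|t-s|\le h}|Z(t)-Z(s)|>\epsilon\Big)=0 .$$
This proves tightness and continuity of the limit, and hence (ii).

For (iii), the increments of $\mathbb E[Z\mid\pi]$ are of the form $\mathbb E[R\mid\pi]$, so they also satisfy (5.3). The same argument shows that $Y^N$, and therefore $U^N$, is tight with continuous limit points.

Now run $m$ copies of the dynamics on the same graph, with independent marks, and let $Z^1,\dots,Z^m$ be their fluctuation processes. Apply Theorem 3.1 to the $m$ cluster explorations run in succession. The finite-dimensional distributions converge jointly to Gaussian ones. By Lemma 4.4 and (4.6), the covariance is $\Gamma$ within a copy and $\Gamma-\Gamma^{\rm dyn}$ between two copies.

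The average of $Z^1(t),\dots,Z^m(t)$ differs from $Y^N(t)$ by $O(m^{-1/2})$ in $L^2$, uniformly in $N$. Letting $m\to\infty$, we obtain
$$(Y^N,\ Z^1-Y^N,\ Z^2-Y^N)\Rightarrow(Y,U^1,U^2),$$
where the three limits are independent and have the stated covariances. For bounded continuous $g$ on $D$, the first two moments of $\mathbb E[g(U^N)\mid\pi]$ therefore converge to $\mathbb Eg(U)$ and $(\mathbb Eg(U))^2$. This proves the last claim. ∎

## 6. Proofs of the remaining results

**Proof of Theorem 3.3.** Fix $m\ge1$ with $p_m>0$. Each vertex keeps a uniform sign $\varepsilon_v$ as the first coordinate of its state, and has one reading time, uniform on $(0,T]$. The second coordinate starts at $0$. If $d_v=m$, it is replaced at the reading time by the sign of the first neighbour. Let $f$ be the second coordinate. Its mean on the tree is zero, so
$$\hat\mu_T^N(f)=N^{-1/2}\sum_uc_u\varepsilon_u ,$$
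where $c_u$ is the number of half-edges of $u$ paired with the first half-edge of a vertex of degree $m$. We have $c_u\le d_u$, and $\mathbb Ec_u\ge\alpha d_u$ with $\alpha=p_m/(2\bar d)$.

For $k\ge0$, put
$$Q_k=N^{-1}\sum_{d_u>k}d_u^2,\qquad A_k=N^{-1/2}\sum_{d_u>k}c_u\varepsilon_u .$$
Then $\mathbb EA_k^2\ge\alpha^2Q_k$ and $\mathbb EA_k^4\le3Q_k^2$. By the Paley–Zygmund inequality,
$$\mathbb P\big(A_k^2\ge\alpha^2Q_k/2\big)\ge\alpha^4/12 .\tag{6.1}$$
Since $A_0=\hat\mu^N_T(f)$, tightness forces $Q_0$ to be bounded. In that case $p$ has a finite second moment.

The variance given by Theorem 3.2 depends only on $p$. Evaluating it along degree sequences which satisfy Assumption 2.1 shows that it equals $\gamma=\mathbf E_pc_o^2$. Suppose that $A_0\Rightarrow\mathcal N(0,\gamma)$.

The sum $\sum_{d_u\le k}c_u^2$ has bounded differences. Divided by $N$, it therefore converges in probability to $\gamma_k=\mathbf E_p[c_o^2\mathbf 1_{d_o\le k}]$. Given $\pi$, the variables $A_0-A_k$ and $A_k$ are independent, and the conditional characteristic function of the first converges in probability to $e^{-\theta^2\gamma_k/2}$. Hence $A_k\Rightarrow\mathcal N(0,\gamma-\gamma_k)$.

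By (6.1), $\limsup_NQ_k\le C(\gamma-\gamma_k)$, which tends to zero as $k\to\infty$. This is Assumption 2.1. ∎

**Proof of Corollary 3.4.** Let $q^N$ be the size-biased version of $p^N$. Finitely many degree counts in $G(N,c/N)$ are jointly asymptotically normal on the scale $\sqrt N$ [9]. The Efron–Stein inequality [6] gives $N\operatorname{Var}(p_k^N)\le Cc^{k-1}/(k-1)!$ for $k\ge1$. The Poisson approximation of the binomial law gives $\sum_k(1+k)^2|\mathbb Ep_k^N-p_k|=O(1/N)$.

Thus $\sqrt N(p^N-p)$ has a centered Gaussian limit in $\ell^1$ with weights $(1+k)^2$. In particular, Assumption 2.1 holds in probability, and
$$\sqrt N\,(p^N-p,\ q^N-q)\Rightarrow(\hat p,\hat q)\quad\text{in}\quad\ell^1\times\ell^1 ,$$
with a centered Gaussian limit.

Given its degrees, the graph is a uniform simple graph. Applying Theorem 3.2 along subsequences, we see that the conditional law of $\hat\mu^N_\cdot(f)$ given the degrees converges in probability to the law of $\hat\mu_\cdot(f)$. It remains to study the centering.

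Let $F$ be a statistic of the cluster exploration with $|F|\le1$. Changing the degree distribution one step at a time gives
$$\mathbf E_{p^N}F_o-\mathbf E_pF_o=\sum_k(p_k^N-p_k)\,m_0^N(k)+\sum_{j\ge1}\sum_{k\ge1}(q_k^N-q_k)\,m_j^N(k).$$
Here $m_j^N(k)$ is the expectation of $F_o\mathbf 1\{\text{step }j\text{ takes place}\}$ under a mixed law. The degrees before step $j$ are drawn as in $\mathcal T_p$, the degree at step $j$ is $k$, and later degrees have law $q^N$. Step $0$ is the choice of the root.

We have $|m_j^N(k)|\le\mathbf P_p(W_o\ge j)$, which is summable. The exploration of $\mathcal T_p$ stops almost surely, and all $p_k$ are positive. So each $m_j^N(k)$ converges in probability, uniformly in $F$, to its value with $q$ in place of $q^N$.

Take $F=f(X(t))$. By dominated convergence and tightness in $\ell^1$, the process $\sqrt N(\mathbf E_{p^N}-\mathbf E_p)f(X_o(t))$ converges in distribution, for the uniform norm, to
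$$\sum_{k\ge0}\hat p_k\,\mathbf E_p\big[f(X_o(t))\mid d_o=k\big]+\sum_{k\ge1}\frac{\hat q_k}{q_k}\,\mathbf E_p\big[f(X_o(t))\,n_k\big].\tag{6.2}$$
Here $n_k$ is the number of discovered vertices of degree $k$ other than the root. The coefficients of $\hat p_k$ and $\hat q_k$ are uniformly bounded, and continuous in $t$ by Assumption 2.3. So (6.2) is a continuous Gaussian process. It is independent of $\hat\mu_\cdot(f)$, by the conditional convergence above. ∎

**Proof of Theorem 3.5.** Start the Picard iteration from $X_v^{(0)}=X_v(0)+B_v$. On any locally finite graph, the iterate $X_v^{(r)}$ is a function of the ball of radius $r$, and
$$\sup_{v,\,t\le T}\big|X_v^{(r)}(t)-X_v^{(r-1)}(t)\big|\le(\kappa T)^r/r! .$$

Let $F_v=\phi_{d_v}(X_v(t),X_{u_1}(t),\dots,X_{u_{d_v}}(t))$, where the $\phi_k$ are uniformly bounded and uniformly Lipschitz. Define $F^{(r)}$ in the same way from $X^{(r)}$. Then $G=F^{(r)}-F^{(r-1)}$ is a statistic of the ball of radius $r+1$, bounded by $C(\kappa T)^r/r!$. By (4.3) and Lemmas 5.1 and 5.2,
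$$\operatorname{Var}(S_G)^{1/2}\le\frac{C^r}{r!}\sqrt N,\qquad\big|\mathbb ES_G-N\mathbf E_{p^N}G_o\big|\le\frac{C^r}{r!}\Delta_N .$$
These bounds are summable in $r$. Uniformly in $t$, it follows that $\operatorname{Var}(S_F)\le CN$ and that the two centerings differ by $O(\Delta_N)$. Applying Theorem 3.1 to $F^{(r)}$ and letting $r\to\infty$ gives Gaussian finite-dimensional limits.

For tightness, Itô's formula gives
$$f(X_v(t))=f(X_v(0))+\int_0^t\nabla f(X_v)\cdot dB_v+\int_0^t\Big(\nabla f(X_v)\cdot b_{d_v}+\tfrac12\Delta f(X_v)\Big)\,ds .$$
Sum over $v$, center and divide by $\sqrt N$. The martingale has increments with fourth moment at most $C|t-s|^2$. The last integrand has the form of $F_v$, so the integral has increments with second moment at most $C|t-s|^2$. Both terms are tight by Kolmogorov's criterion. The passage to simple graphs is as before. ∎

## 7. Concluding Remarks

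On a finite time interval, convergence of the degrees with their second moment is exactly the condition under which all the jump systems considered here have the Gaussian fluctuations prescribed by the limiting tree. Several questions remain. Our constants grow with $T$, so the results do not describe the metastable state of the supercritical contact process. The rule (2.1) does not allow two neighbours to share a clock, as in the exclusion process. Finally, it would be useful to characterize the limit by a closed linear stochastic Volterra equation, as is possible for homogeneously mixing epidemics.

## Appendix

**Lemma A.1.** *Under Assumption 2.1, let $S$ be a function of $\xi$ with bounded differences, and let $Z=N^{-1/2}(S-\mathbb ES)$. For every bounded Lipschitz function $g$,*
$$\mathbb E[g(Z)\mid\text{simple}]-\mathbb Eg(Z)\to0 .$$

*Proof.* Call a loop, or a pair of parallel edges between distinct vertices, a *defect*. Let $Y$ be the number of defects, and let $a$ be as in Section 5.

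By (5.1), the sets of $k$ edge-disjoint defects contribute at most $(a+a^2)^k/k!$ to $\mathbb E\binom Yk$. For any other set of $k$ defects, the union consists of loops and bundles of parallel edges, and one bundle has $m\ge3$ edges. Each union arises from a number of sets bounded in terms of $k$. In the bound (5.1), the sum over the choices of that bundle gives a factor at most
$$(2e/L)^m\Big(\sum_vd_v^m\Big)^2\le a^2\big(2e\Delta_N^2/L\big)^{m-2}\to0,$$
and the other factors are bounded. Hence $\limsup_N\mathbb E\binom Yk\le(a+a^2)^k/k!$.

Conditioning on the presence of $k$ given defects is realized by at most $2k$ switchings. These change $Z$ by $O(kN^{-1/2})$. Therefore $\operatorname{Cov}\big(g(Z),\binom Yk\big)\to0$ for each $k$. The Bonferroni inequality
$$\Big|\mathbf 1_{Y=0}-\sum_{k<n}(-1)^k\binom Yk\Big|\le\binom Yn$$
now gives $\operatorname{Cov}(g(Z),\mathbf 1_{Y=0})\to0$, on letting $N\to\infty$ and then $n\to\infty$. Dividing by $\mathbb P(Y=0)$ completes the proof. ∎
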